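\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\supp{\textnormal{supp\,}}
\def\hyp{{}_2F_1}

\begin{document}

\title{Explicit minimizers on balls for power-law interaction energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the interaction energy on $\mathbb{R}^d$ with potential $W(\bx)=\frac{|\bx|^a}{a}-\frac{|\bx|^b}{b}$, where $2<a<4$ and $-d<b<2$. We give an explicit series formula which represents the minimizer whenever its support is a ball, and show that this is the case for all $b\le 3-d-\frac1{d+1}$. We then determine which of these minimizers have a closed form, in the sense of solving a linear differential equation with polynomial coefficients. This happens if and only if $a-b$ is an even integer, or $a\in\{\frac83,\frac{10}3\}$ and $a+b$ is an even integer. In both cases the minimizer is expressed by finitely many Bessel functions, and its radius is the only positive zero of a Wronskian. We also answer a question of Shu on the uniqueness of the radius.
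\end{abstract}

\section{Introduction}

This paper is about the minimizers, among probability measures on $\mathbb{R}^d$, of
\begin{equation}
E[\rho]=\frac12\iint W(\bx-\by)\rd\rho(\by)\rd\rho(\bx),\qquad W(\bx)=\frac{|\bx|^a}{a}-\frac{|\bx|^b}{b}\,.
\end{equation}
Here $-d<b<a$, and $\frac{|\bx|^0}{0}$ stands for $\ln|\bx|$.

Minimizers exist by \cite{CCP,SST}. For $-d<b<2\le a\le4$ the energy is strictly convex along linear interpolations which fix the center of mass \cite{Lop,CS,Fra}. The minimizer is then radial, unique up to translation, and characterized by the Euler-Lagrange condition. For $b\le 2\le a\le 4$ it has been found explicitly in the following cases.
\begin{itemize}
\item For $a=2$ and $b<\min\{2,4-d\}$ it is a multiple of $(R^2-|\bx|^2)_+^{1-\frac{b+d}2}$, see \cite{CV,CH,CS,Fra}.
\item For $a=4$ and $b\le\bar b:=3-d-\frac1{d+1}$ it is the same function times a quadratic polynomial, which vanishes at the origin when $b=\bar b$. See \cite{CH,CS} and \cite[Section 1.1]{DS}.
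\item For $d\ge2$ and $b\ge b_*:=3-d+\frac{d-1}{d+a-3}$, the uniform measure on a sphere is a minimizer \cite{FM}. The case $d=1$, $b=2$ is solved in \cite{Fra,DLM}.
\item For $a=3$, with $b=2-d$ if $d$ is odd and $b=1-d$ if $d$ is even, it was found by Shu \cite{Shu}. Its radius is a positive zero of a certain determinant. Whether there are other positive zeros for $d\ge5$ was left open in \cite[Remark 3.2]{Shu}.
\end{itemize}
We assume throughout that
\begin{equation}\label{range}
d\ge1,\qquad 2<a<4,\qquad -d<b<\min\{2,4-d\}\,.
\end{equation}
The remaining values $b\le2$ are covered by the third item. In the range \eqref{range}, the above list contains one minimizer supported on a ball in each dimension. Our results are the following.
\begin{itemize}
\item For all exponents in \eqref{range} we construct a function
\begin{equation}\label{rho}
\rho_*(\bx)=C\Big[U(1)(1-v)^{\gamma}-\int_v^1U'(w)(w-v)^{\gamma}\rd w\Big]\chi_{v<1},\qquad v=\frac{|\bx|^2}{R^2}\,,
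\end{equation}
where $\gamma=1-\frac{b+d}2$, the constant $C$ normalizes the mass, and
\begin{equation}\label{R}
R^{a-b}=\lambda\,\frac{\Gamma(\frac{d+b}2)\Gamma(1+\frac{a-b}2)}{\Gamma(\frac{d+a}2)}\,.
\end{equation}
The number $\lambda$ and the function $U$ do not depend on $d$. They are given explicitly in Theorem \ref{thm_series} if $a-b$ is not an even integer, and in Section \ref{sec_closed} otherwise. The support of the minimizer is a ball if and only if $\rho_*\ge0$, and then the minimizer is $\rho_*$ (Theorem \ref{thm_min}). This holds whenever
\begin{equation}\label{cond}
b\le 3-d-\frac1{d+1}\cdot\frac{(a-2)(4-b)}{2(a-b)}\,.
\end{equation}
Since $2(a-b)-(a-2)(4-b)=(4-a)(2-b)>0$, this includes the whole rectangle $2<a<4$, $-d<b\le\bar b$.
\item The function $\rho_*$ has a finite expression in Bessel functions (Theorem \ref{thm_closed}) in the two cases
\begin{equation}\label{cases}
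\text{(I)}\quad a-b\in2\mathbb{Z};\qquad\qquad\text{(II)}\quad a\in\{\tfrac83,\tfrac{10}3\}\ \text{ and }\ a+b\in2\mathbb{Z}\,.
\end{equation}
Case (I) consists of line segments, and contains the exponents of \cite{Shu}. Case (II) consists of isolated points. For example, it gives the minimizers for $(a,b)=(\frac83,\frac43)$ in $d=1$, for $(\frac{10}3,\frac23)$ in $d\le2$, and for $(\frac83,-\frac23)$ in $d\le3$.
\item There are no further closed forms. Outside (I) and (II), the radial profile of $\rho_*$ solves no nontrivial linear differential equation with polynomial coefficients (Theorem \ref{thm_no}).
\item The determinant of \cite{Shu} has exactly one positive zero in every odd dimension (Corollary \ref{cor_shu}).
\end{itemize}

Our starting point is \cite[Lemma 4.1]{Shu}, which relates steady states in consecutive dimensions. In Section \ref{sec_qual} we use the Hankel transform to move to the real `dimension' $2-b$, where the repulsion is Newtonian. This gives an eigenvalue problem, of the kind used for Newtonian repulsion in \cite{FHK,FH}, and it has only one positive eigenvalue. In Section \ref{sec_gen} we observe that the operator acts on monomials by a weighted Cauchy matrix, so that every term of its Fredholm expansion can be evaluated. Sections \ref{sec_closed} and \ref{sec_no} use a splitting of Wiener-Hopf type. Dimension shifts and Bessel determinants also appear in \cite{Car}, for a different extremal problem under a condition analogous to (I). Numerical spectral methods for the present problem were developed in \cite{GCO}.

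We do not obtain a formula for minimizers whose support is neither a ball nor a sphere. For $2<a<4$, $b\le 2$ these can only occur in the strip $\bar b<b<b_*$, where $b_*$ is read as $2$ if $d=1$.

\section{Qualitative results}\label{sec_qual}

We use the following known facts, see \cite[Theorem 2.4]{CS} and \cite[Proposition 2.1]{Shu}.

\begin{proposition}\label{prop_known}
$E$ has a unique minimizer $\rho_\infty$ with center of mass at the origin. It is radial and compactly supported. Up to translation, it is the only compactly supported probability measure such that, for some $C_0\in\mathbb{R}$,
\begin{equation}\label{EL}
W*\rho=C_0\quad\rho\text{-a.e.},\qquad W*\rho\ge C_0\quad\text{a.e. in }\mathbb{R}^d\,.
\end{equation}
\end{proposition}

We set
\begin{equation}\label{par}
\alpha=\frac a2-1,\quad\delta=1-\frac b2,\quad h=\alpha+\delta=\frac{a-b}2,\quad
\kappa=2\Big(\frac{\Gamma(\frac{d+a}2)\Gamma(\delta)}{\Gamma(\frac{d+b}2)|\Gamma(-\alpha)|}\Big)^{\frac1{2h}}.
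\end{equation}
Thus $0<\alpha<1$, $\delta>0$ and $\gamma=\delta-\frac d2\in(-1,1)$. We write $(x)_l=x(x+1)\cdots(x+l-1)$ and
\[
\Omega_p(x)=\sum_{l\ge0}\frac{(-x^2/4)^l}{l!\,(p)_l}=\Gamma(p)(x/2)^{1-p}J_{p-1}(x)\,.
\]
For $p\ge\frac12$ one has $|\Omega_p|\le1$ on $\mathbb{R}$. We need Sonine's integral
\begin{equation}\label{Son}
\int_0^1\Omega_p(k\sqrt v)v^{p-1}(1-v)^{s-1}\rd v=\frac{\Gamma(p)\Gamma(s)}{\Gamma(p+s)}\Omega_{p+s}(k),\qquad p,s>0\,.
\end{equation}
We also need the Weber-Schafheitlin integral \cite[\S13.4]{Wat}, continued analytically in $\alpha$: for $p,s>0$, $p+s\ge1$ and $0<v<w$,
\begin{equation}\label{WS}
\int_0^\infty\frac{1-\Omega_p(k\sqrt v)\Omega_s(k\sqrt w)}{k^{1+2\alpha}}\rd k
=\frac{\Gamma(s)|\Gamma(-\alpha)|}{2^{1+2\alpha}\Gamma(s+\alpha)}\,w^\alpha\,\hyp\Big(-\alpha,1-\alpha-s;p;\frac vw\Big).
\end{equation}

\subsection{Steady states in the Fourier variable}

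We regard the Fourier transform of a radial measure as the even function $\hat\rho(k)=\int\Omega_{d/2}(k|\bx|)\rd\rho(\bx)$ of one variable. Define the bilinear form
\[
\cB(F,G)=\int_0^\infty\Big[\big(1+(k/\kappa)^{2h}\big)F(k)G(k)-F(0)G(0)\Big]k^{1-a}\rd k\,.
\]
For $c\in\{a,b\}$ and a radial Schwartz function $\psi$, the formula for the Fourier transform of $|\bx|^c$ reads
\[
\int\frac{|\bx|^c}{c}\Delta\psi\rd\bx=\frac{2^c\,\Gamma(\frac{d+c}2)}{\Gamma(\frac d2)\Gamma(1-\frac c2)}\int_0^\infty\hat\psi(k)k^{1-c}\rd k\,,
\]
where $\hat\psi(k)$ is replaced by $\hat\psi(k)-\hat\psi(0)$ if $c=a$. Take $\psi=\rho*\varphi$, with $\rho$ a compactly supported radial signed measure and $\varphi$ a radial Schwartz function. We get, with a constant $C_a>0$,
\begin{equation}\label{lap}
\int(W*\rho)\Delta\varphi\rd\bx=-C_a\,\cB(\hat\rho,\hat\varphi)\,.
\end{equation}

Let $\cT_r$ be the space of even entire functions of exponential type less than $r$ which decay rapidly on $\mathbb{R}$. We call $F$ \emph{$r$-steady} if $\cB(F,G)=0$ for all $G\in\cT_r$. A radial harmonic function in a ball is constant. So \eqref{lap} and the Paley-Wiener theorem show that $W*\rho$ is a.e.\ constant in $B(0;r)$ if and only if $\hat\rho$ is $r$-steady.

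\subsection{An eigenvalue problem independent of the dimension}

Let $\langle Z,V\rangle=\int_0^\infty ZVv^{\delta-1}\rd v$ and $X=L^2((0,1),v^{\delta-1}\rd v)$. Elements of $X$ are extended by zero. For square integrable $Z,V$ with bounded support, the Hankel transform and its Plancherel formula take the form
\begin{equation}\label{Pl}
F_Z(k)=\langle Z,\Omega_\delta(k\sqrt{\cdot}\,)\rangle,\qquad\int_0^\infty F_ZF_V\,k^{1-b}\rd k=2^{2\delta-1}\Gamma(\delta)^2\langle Z,V\rangle\,.
\end{equation}
Let $\cH_r$ be the space of even entire functions $F$ of exponential type at most $r$ with $\int_0^\infty|F|^2k^{1-b}\rd k<\infty$. By the Paley-Wiener theorem for the Hankel transform of order $\delta-1>-1$ (see \cite{dB}), $Z\mapsto F_Z(r\,\cdot)$ is a bijection from $X$ onto $\cH_r$. It maps $C_c^\infty(0,1)$ into $\cT_r$.

Define
\begin{equation}\label{g}
g_l=\frac{(-\alpha)_l(1-h)_l}{(\delta)_l\,l!}=O(l^{-2h}),\qquad K(v,w)=K(w,v)=w^\alpha\sum_{l\ge0}g_l\Big(\frac vw\Big)^l\quad(v<w)\,,
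\end{equation}
and
\[
TZ(v)=h\int_0^\infty K(v,w)Z(w)w^{\delta-1}\rd w\,.
\]
On any bounded interval, Schur's test shows that the $l$-th term of $K$ gives an operator of norm $O(l^{-1-2h})$, both on the weighted $L^2$ space and on $L^\infty$. Each term is a continuous kernel. Hence $T$ is compact and self-adjoint on $X$, and $TZ$ is continuous on $[0,\infty)$ if $Z\in X$ is bounded.

\begin{lemma}
Let $Z,V$ be square integrable with bounded support, and $r>0$. Then
\begin{equation}\label{A}
\int_0^\infty\big(F_Z(0)F_V(0)-F_ZF_V\big)k^{1-a}\rd k=\frac{\Gamma(\delta)|\Gamma(-\alpha)|}{2^{1+2\alpha}\Gamma(h+1)}\langle TZ,V\rangle\,,
\end{equation}
and, with a constant $C_r>0$,
\begin{equation}\label{BT}
\cB\big(F_Z(r\,\cdot),F_V(r\,\cdot)\big)=C_r\langle Z-\Lambda(r)TZ,V\rangle,\qquad\Lambda(r)=\frac{|\Gamma(-\alpha)|\,(\kappa r/2)^{2h}}{\Gamma(\delta)\Gamma(h+1)}\,.
\end{equation}
\end{lemma}

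\begin{proof}
Let first $Z,V\in C_c^\infty(0,\infty)$. For $\delta\ge\frac12$, \eqref{A} follows from \eqref{WS} with $p=s=\delta$ and Fubini's theorem. For fixed $\alpha$ both sides are analytic in $\operatorname{Re}\delta>0$, because $F_Z,F_V$ decay rapidly and the bound on $g_l$ is locally uniform in $\delta$. So \eqref{A} holds for all $\delta>0$. Both sides are continuous in $L^2$ when the supports lie in a fixed interval, which gives the general case. Finally \eqref{BT} follows from \eqref{Pl}, \eqref{A} and scaling.
\end{proof}

\begin{proposition}\label{prop_eig}
The operator $T$ on $X$ has exactly one positive eigenvalue $1/\lambda$. It is simple, and its eigenfunction $U$ satisfies $\langle U,1\rangle\ne0$. Let $R$ be given by $\Lambda(R)=\lambda$, that is, by \eqref{R}. A nonzero $F\in\cH_r$ is $r$-steady if and only if $r=R$ and $F$ is a multiple of $F_U(R\,\cdot)$.
\end{proposition}

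\begin{proof}
By \eqref{A}, $\langle TZ,Z\rangle\le0$ for real $Z$ in the hyperplane $F_Z(0)=\langle Z,1\rangle=0$. So there is at most one positive eigenvalue, counted with multiplicity, and its eigenfunction is not in this hyperplane. For $Z=\chi_{[0,1]}$ we have $F_Z=\Omega_{\delta+1}/\delta$, and \eqref{A} gives $\langle TZ,Z\rangle>0$. So a positive eigenvalue exists. By \eqref{BT}, $F_Z(r\,\cdot)$ is $r$-steady if and only if $Z=\Lambda(r)TZ$ in $X$.
\end{proof}

From now on $\lambda$, $U$ and $R$ are as in this proposition.

\begin{corollary}\label{cor_shu}
For odd $d$ and $(a,b)=(3,2-d)$, the determinant equation in \cite[Theorem 3.1]{Shu} has exactly one positive solution.
\end{corollary}

\begin{proof}
A solution exists by that theorem. Any solution $r$ yields a nonzero bounded radial function $f$, supported in $\overline{B(0;r)}$, with $W*f$ constant in the ball. This is the induction in the proof of that theorem, which does not use the sign of $f$. Since $1-b=d-1$, we have $\hat f\in\cH_r$. Hence $r=R$.
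\end{proof}

\section{The case of general exponents}\label{sec_gen}

We first compute $\lambda$ and $U$, then study the shape of $U$, and finally identify the minimizer.

\subsection{The series for $\lambda$ and $U$}

For $Z=(1-v)^m\in X$, \eqref{Son} shows that $F_Z$ is a multiple of $\Omega_{\delta+m+1}$. Then \eqref{A}, and \eqref{WS} with $p=\delta$, $s=\delta+m+1$, give
\begin{equation}\label{Tpoly}
T[(1-\cdot)^m](v)=\frac{m!}{(h+1)_m}\,\hyp(-\alpha,-h-m;\delta;v),\qquad0<v<1\,.
\end{equation}
Assume now that $h$ is not an integer. Integrating \eqref{g} term by term, we get
\[
T[(\cdot)^j](v)=\sum_{l\ge0}A_{lj}v^l+C_jv^{h+j},\qquad A_{lj}=g_l\,\frac h{h+j-l}\,.
\]
The left side is analytic at $v=0$ by \eqref{Tpoly}, and so $C_j=0$. Thus $T$ acts on Taylor coefficients by a Cauchy matrix with weighted rows.

For a finite set $S\subset\{0,1,2,\dots\}$, possibly empty, put
\[
\omega(S)=\prod_{j\in S}g_j\prod_{i,j\in S,\ i<j}\frac{(j-i)^2}{(j-i)^2-h^2}\,,
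\]
and, summing over all such $S$,
\begin{align}
\cD(\mu)&=\sum_S(-\mu)^{|S|}\omega(S)\,,\label{D}\\
c_l(\mu)&=\frac{h\,g_l}{h-l}\sum_S(-\mu)^{|S|}\omega(S)\prod_{j\in S}\frac{j(j-l)}{(j-h)(j-l+h)}\,.\label{c}
\end{align}
Let $\cD^N$ and $c_l^N$ be the same expressions with $S\subset\{0,\dots,N\}$.

\begin{theorem}\label{thm_series}
Assume that $a-b$ is not an even integer.
\begin{enumerate}
\item[(i)] If $a-b>1$, then \eqref{D} and \eqref{c} converge absolutely for all $\mu\in\mathbb{C}$. The number $\lambda$ is the only positive zero of $\cD$, and $U(v)=\sum_lc_l(\lambda)v^l$ up to a nonzero factor.
\item[(ii)] If $a-b<2$, then for large $N$ the polynomial $\cD^N$ has a smallest positive zero $\lambda_N$, and $\lambda_N\to\lambda$. Up to a factor, $U(v)=\sum_lu_lv^l$ with $u_l=\lim_Nc^N_l(\lambda_N)/c_0^N(\lambda_N)$. Moreover $u_l\ge0$ and $\sum_lu_l<\infty$.
\end{enumerate}
\end{theorem}

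\begin{proof}
The matrix $Q=(\frac h{h+j-l})_{l,j}$ differs from a multiple of the discrete Hilbert transform by a summable convolution kernel. So it is bounded on $\ell^p$ for $1<p<\infty$. Hence $A=\operatorname{diag}(g_l)Q$ is compact on $\ell^2$, and of trace class if $2h>1$. The map $\iota:(u_l)\mapsto\sum u_lv^l$ is bounded from $\ell^2$ to $X$ by Hilbert's inequality. It is injective, has dense range, and satisfies $\iota A=T\iota$.

If $I-\lambda A$ were injective, it would be surjective, and $I-\lambda T$ would have dense range. This is false, so $1/\lambda$ is an eigenvalue of $A$. Since $\iota$ embeds the generalized eigenspaces of $A$ in those of $T$, it is the only positive one, and it is algebraically simple. Let $\Pi$ be its spectral projection and $e_0=(1,0,0,\dots)$. Then $\iota\Pi e_0$ is the orthogonal projection of $1$ onto the span of $U$. This is a nonzero multiple of $U$, by Proposition \ref{prop_eig}.

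By Cauchy's determinant formula, the principal minor of $A$ on $S$ is $\omega(S)$. The minor with rows $(l,S)$ and columns $(0,S)$ is
\[
\frac{hg_l}{h-l}\,\omega(S)\prod_{j\in S}\frac{j(j-l)}{(j-h)(j-l+h)}\,.
\]
Let $A_N$ be the truncation of $A$ to indices at most $N$. Fredholm's expansions in minors give, for $l\le N$,
\begin{equation}\label{Fred}
\cD^N(\mu)=\det(I-\mu A_N),\qquad c_l^N(\mu)=\cD^N(\mu)\big[A_N(I-\mu A_N)^{-1}e_0\big]_l\,.
\end{equation}

(i) Minors of $Q$ of order $m$ are bounded by $\|Q\|^m$, and $\sum|g_j|<\infty$. This gives absolute convergence. Since $A_N\to A$ in trace norm, \eqref{Fred} also holds without truncation. So the zeros of $\cD$ are the reciprocals of the nonzero eigenvalues of $A$, with multiplicity. Letting $\mu\to\lambda$ we get $(c_l(\lambda))_l=-\cD'(\lambda)\Pi e_0$, with $\cD'(\lambda)\ne0$.

(ii) We have $A_N\to A$ in norm, and the rest of the spectrum of $A$ lies in $(-\infty,0]$. So for large $N$ the real matrix $A_N$ has a largest positive eigenvalue $1/\lambda_N$, which is simple and tends to $1/\lambda$. Its spectral projection $\Pi_N$ tends to $\Pi$. As above, $(c_l^N(\lambda_N))_{l\le N}$ is a multiple of $\Pi_Ne_0$.

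Since $h<1$, we have $g_j<0$ for $j\ge1$. Only sets $S$ which avoid $0$ and $l$ contribute to \eqref{c}, and for $\mu>0$ each contribution is positive. Hence no two entries of $\Pi e_0$ have opposite signs. Its entry of index $0$ is nonzero, since all $A_{0j}>0$. This gives the formula for $u_l$, and $u_l\ge0$. Finally $(g_l)\in\ell^{1/h}$. By $u=\lambda Au$ and H\"older's inequality, $u\in\ell^p$ with $p>1$ implies $u\in\ell^s$ with $\frac1s=\min\{1,\frac1p+h\}$. Iterating from $p=2$ gives $u\in\ell^1$.
\end{proof}

\subsection{The shape of $U$}

Here $h>0$ is arbitrary. Put $q=\frac a4=\frac{1+\alpha}2\in(\frac12,1)$.

\begin{lemma}\label{lem_shape}
The eigenfunction can be normalized so that $U(1)=1$, and then:
\begin{enumerate}
\item[(a)] $U$ is continuous, positive and nondecreasing on $[0,1]$, and real analytic on $(0,1)$;
\item[(b)] $TU\ge0$ on $[1,\infty)$;
\item[(c)] $v^{1-q}U'(v)$ is nondecreasing on $(0,1)$;
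\item[(d)] $h\langle U,U\rangle=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h<1$, then (a) and (c) follow from Theorem \ref{thm_series}(ii). For $v\ge1$, the function $v^{-\alpha}TU(v)=h\sum_lg_lv^{-l}\langle U,(\cdot)^l\rangle$ is nondecreasing, because $g_l<0$ for $l\ge1$. It is positive at $v=1$, which gives (b).

Let $h\ge1$. Then $K$ is continuous. By Euler's transformation,
\[
\partial_vK=\begin{cases}
\frac{\alpha(h-1)}\delta w^{\alpha-1}(1-\frac vw)^{2h-2}\,\hyp(h,\delta+h-1;\delta+1;\frac vw),&v<w,\\[2pt]
\alpha v^{\alpha-1}(1-\frac wv)^{2h-2}\,\hyp(h-1,\delta+h-1;\delta;\frac wv),&v>w.
\end{cases}
\]
So $K$ is nondecreasing in $v$, and $K(v,w)\ge w^\alpha$. Thus $|U|$ also maximizes the Rayleigh quotient, and we may take $U\ge0$. Now $U=\lambda TU$ gives (a) and (b), except for analyticity. For noninteger $h$ this follows from Theorem \ref{thm_series}. For integer $h$ the sum in \eqref{g} is finite. Then $U=\lambda TU$ turns into a linear differential system, with coefficients analytic on $(0,1)$, for the integrals $\int_0^vUw^{l+\delta-1}\rd w$ and $\int_v^1Uw^{h-l-1}\rd w$ with $l<h$. So $U$ is again analytic.

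To prove (c) for $h\ge1$, we calculate from \eqref{g} and \eqref{Tpoly}
\[
\partial_vT\chi_{[0,w]}(v)=\frac{\alpha h}\delta w^\delta\max\{v,w\}^{\alpha-1}\hyp\Big(1-\alpha,1-h;\delta+1;\frac{\min\{v,w\}}{\max\{v,w\}}\Big)\,.
\]
This has the form $w^\delta(vw)^{q-1}\psi(\ln\frac vw)$, with $\psi$ even. By Euler's integral it is also a positive multiple of
\[
v^{-\delta}\int_0^{\min\{v,w\}}(v-s)^{h-1}(w-s)^{h-1}s^{-\alpha}\rd s\,.
\]
For $w=1$ the integrand, extended by zero, is log-concave in $(\ln v,\ln s)$. Marginals of log-concave functions are log-concave \cite{Pre}. So $\psi$ is positive and log-concave, and therefore nondecreasing on $(-\infty,0]$. Apply $\lambda\partial_vT$ to the identity
\begin{equation}\label{layer}
U=\chi_{[0,1]}-\int_0^1\chi_{[0,w]}\,U'(w)\rd w\,.
\end{equation}
With $x=\ln v$ we get
\[
v^{1-q}U'(v)=\lambda\psi(x)\Big[1-\int_0^1\frac{\psi(x-\ln w)}{\psi(x)}w^{\delta+q-1}U'(w)\rd w\Big]\,.
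\]
The bracket is nonnegative by (a), and nondecreasing in $x$ by log-concavity. This gives (c).

Statement (d) is an identity of Pohozaev type. For $0<\theta<1$ let $U_\theta=U(\cdot/\theta)$, which is supported in $[0,\theta]$. Then $TU_\theta=\theta^h(TU)(\cdot/\theta)$, and so
\[
\langle U_\theta,U\rangle=\lambda\langle TU_\theta,U\rangle=\theta^h\Big(\langle U_\theta,U\rangle+\int_\theta^1\lambda(TU)(v/\theta)U(v)v^{\delta-1}\rd v\Big)\,.
\]
Move the first term on the right to the left, divide by $1-\theta$, and let $\theta\to1$. Since $TU$ is continuous across $v=1$, we obtain $h\langle U,U\rangle=U(1)^2$.
\end{proof}

\subsection{The minimizer}

Let $\rho_*$ be given by \eqref{rho}, with $U(1)=1$. By \eqref{Son}, the Fourier transform of $(w-|\bx|^2)_+^\gamma$ on $\mathbb{R}^d$ and the function $F_{\chi_{[0,w]}}$ are both positive constant multiples of $w^\delta\Omega_{\delta+1}(k\sqrt w)$. Comparing \eqref{rho} with \eqref{layer}, we see that $\rho_*\in L^1$, $C>0$, and
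\begin{equation}\label{rhohat}
\hat\rho_*(k)=F_U(Rk)/F_U(0)\,.
\end{equation}
In particular, $W*\rho_*$ is constant in $B(0;R)$.

\begin{theorem}\label{thm_min}
Assume \eqref{range}. The following are equivalent:
\[
\textnormal{(i)}\ \ \supp\rho_\infty\text{ is a ball};\qquad\textnormal{(ii)}\ \ \rho_*\ge0;\qquad\textnormal{(iii)}\ \ \rho_\infty=\rho_*\,.
\]
They hold under condition \eqref{cond}, and in particular for all $b\le3-d-\frac1{d+1}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_shape}(a), $\rho_*$ is a nonzero real analytic function of $|\bx|\in(0,R)$. So (iii) implies (i) and (ii).

Assume (ii). By Proposition \ref{prop_known}, (iii) follows once we show that $W*\rho_*$ is nondecreasing in $|\bx|$. If $\gamma>0$, then $\rho_*\in C^\gamma(\mathbb{R}^d)$. Convolution with $W$ gains $b+d=2-2\gamma$ derivatives locally, so $W*\rho_*\in C^1$. Outside the ball this function is subharmonic, since $\Delta W>0$ away from the origin. The claim follows, as in \cite[Proposition 2.1]{Shu}.

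If $\gamma\le0$ we use an averaging argument, in the spirit of \cite[Remark 4.2]{Shu}. Let $\varphi\in C_c^\infty(\mathbb{R}^d)$ be radial and nonnegative. Then $\hat\varphi=F_Z(R\,\cdot)$ for a bounded function $Z\ge0$ with bounded support. Indeed, up to a positive factor, $Z(v)=\varphi(R\sqrt v)$ if $\gamma=0$, and by \eqref{Son} $Z(v)=\int_v^\infty\varphi(R\sqrt w)(w-v)^{-\gamma-1}\rd w$ if $\gamma<0$. By \eqref{lap} and \eqref{BT}, $\int(W*\rho_*)\Delta\varphi\rd\bx$ is a positive multiple of $\langle\lambda TU-U,Z\rangle$. This is nonnegative by Lemma \ref{lem_shape}(b). So $W*\rho_*$ is subharmonic on $\mathbb{R}^d$, and the claim follows again.

Assume (i), say $\supp\rho_\infty=\overline{B(0;r)}$, and put $F=\hat\rho_\infty$. By \eqref{EL} and lower semicontinuity, $W*\rho_\infty\le C_0$ on the support, with equality a.e. So $F$ is $r$-steady. By Proposition \ref{prop_eig} and \eqref{rhohat}, (iii) follows if $F\in\cH_r$. Let
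\[
f(t)=2E[e^{t\Delta/2}\rho_\infty]=\iint(e^{t\Delta}W)(\bx-\by)\rd\rho_\infty(\by)\rd\rho_\infty(\bx)\,.
\]
On bounded sets $|e^{t\Delta}W|\le C(1+|W|)$ for $t\le1$, so $f$ is continuous at $t=0$. By \eqref{lap}, for $0<t\le1$,
\[
f'(t)=-C_a\cB(F,e^{-tk^2}F)\le C-C_a\kappa^{-2h}\int_0^\infty e^{-tk^2}F^2k^{1-b}\rd k\,.
\]
If $F\notin\cH_r$, then $f'(t)\to-\infty$ as $t\to0$. This contradicts minimality.

It remains to deduce (ii) from \eqref{cond}. We have to show that
\[
I(v):=\int_v^1U'(w)\Big(\frac{w-v}{1-v}\Big)^\gamma\rd w\le1,\qquad0<v<1\,.
\]
If $\gamma\ge0$, then $I(v)\le1-U(v)<1$. Let $\gamma<0$. Condition \eqref{cond} says that $(d+1)(1+2\gamma)h\ge\alpha(\delta+1)$. In particular $\gamma>-\frac12$, and $y:=1+\gamma/q\in(0,1)$. For $U_0(v)=1-y(1-v^q)$ on $[0,1]$, a direct calculation gives
\[
1-h\langle U_0,U_0\rangle=\frac{(d+1)(1+2\gamma)h-\alpha(\delta+1)}{2\delta(\delta+q)(\delta+2q)}\ge0\,.
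\]
By Lemma \ref{lem_shape}(c), $U$ is a convex function of $v^q$. If $U(0)<U_0(0)$, then $0<U<U_0$ on $[0,1)$, which contradicts Lemma \ref{lem_shape}(d). Hence $1-U(v)\le1-U(0)\le y$.

Now write $w=v+(1-v)\theta$. The function $\theta^{1-q}U'(w)=(\theta/w)^{1-q}w^{1-q}U'(w)$ is nondecreasing in $\theta$, while $\theta^\gamma$ is decreasing. Chebyshev's integral inequality for the probability measure $q\theta^{q-1}\rd\theta$ on $(0,1)$ gives
\[
I(v)\le(1-U(v))\int_0^1q\theta^{q+\gamma-1}\rd\theta=\frac{1-U(v)}y\le1\,.\qedhere
\]
\end{proof}

\section{The cases (I) and (II) in Bessel functions}\label{sec_closed}

\subsection{The Wronskian formula}

We treat the two cases in \eqref{cases} together. In case (I) let $n=h$ and $\varepsilon=0$. In case (II) let $n=3h$ and $\varepsilon=-2\cos\frac{\pi a}2$, so that $\varepsilon=1$ for $a=\frac83$ and $\varepsilon=-1$ for $a=\frac{10}3$. In case (II) the numbers $3a$, $3b$, $2a-b$ and $a-2b$ are even integers. So in both cases $n$ is a positive integer, and
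\begin{equation}
\phi(k,t)=(kt)^{a/2}\Big[J_{-a/2}(kt)+\varepsilon\,(k/\kappa)^{a-b}J_{a/2}(kt)\Big],\qquad t>0\,,
\end{equation}
is an even entire function of $k$. Let $k_j=\kappa e^{i\pi(2j-1)/(2n)}$, $1\le j\le n$, be the zeros of $1+(k/\kappa)^{2n}$ in the upper half-plane. Define the $n\times n$ matrix
\[
M(r)=\big(\partial_t^l\phi(k_j,r)\big)_{1\le j\le n,\ 0\le l\le n-1}\,.
\]

\begin{theorem}\label{thm_closed}
In cases (I) and (II), $R$ is the only positive solution of $\det M(r)=0$. The null space of $M(R)$ is one-dimensional. If $(p_l)$ spans it, then, with $C$ determined by $\hat\rho_*(0)=1$,
\begin{equation}\label{closed}
\hat\rho_*(k)=\frac{C}{1+(k/\kappa)^{2n}}\sum_{l=0}^{n-1}p_l\,\partial_t^l\phi(k,R)\,.
\end{equation}
\end{theorem}

\begin{proof}
Fix $r>0$, and let $\cP=\sum_{l=0}^np_l\partial_t^l|_{t=r}$ satisfy $\cP\phi(k_j,\cdot)=0$ for all $j$. Then
\[
F(k)=\frac{\cP\phi(k,\cdot)}{1+(k/\kappa)^{2n}}
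\]
is even, entire, and of exponential type at most $r$.

\emph{Step 1: $F$ is $r$-steady.} For $0\le\arg k\le\pi$ put $z=(k/\kappa)^{2h}$, $\zeta=e^{i\pi a/2}$ and $Y_m(k)=\cP[(kt)^{a/2}H^{(m)}_{a/2}(kt)]$, where $H^{(1)},H^{(2)}$ are the Hankel functions. Then
\begin{equation}\label{fact}\begin{split}
2\cP\phi&=(\zeta+\varepsilon z)Y_1+(\bar\zeta+\varepsilon z)Y_2\,,\\
1+(k/\kappa)^{2n}&=(1+z)(\zeta+\varepsilon z)(\bar\zeta+\varepsilon z)\,.
\end{split}\end{equation}
In case (II) the second line is $1+z^3=(1+z)(1-z+z^2)$. Define
\[
H(k)=\frac{k^{1-a}Y_1(k)}{2(\bar\zeta+\varepsilon z)}\,.
\]
The denominator can vanish only in case (II). Each zero is simple, and is one of the $k_j$. At such a zero $\zeta+\varepsilon z=\zeta-\bar\zeta\ne0$, so $Y_1=0$ by \eqref{fact}. Hence $H$ is holomorphic in the upper half-plane. For large $|k|$ it is $O(|k|^Ne^{-r\operatorname{Im}k})$ for some $N$.

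We have $H^{(1)}_{a/2}(e^{i\pi}x)=-\bar\zeta H^{(2)}_{a/2}(x)$ and $\varepsilon e^{i\pi(2a-b)}=\varepsilon$. So for $k>0$,
\[
H(-k)=\frac{k^{1-a}Y_2(k)}{2(\zeta+\varepsilon z)},\qquad H(k)+H(-k)=k^{1-a}(1+z)F(k)\,.
\]
Let $G\in\cT_r$. By Cauchy's theorem, the integral of $HG$ over $\mathbb{R}\setminus(-s,s)$ equals its integral over the upper semicircle of radius $s$, taken counterclockwise. Near the origin, $HG=Ck^{1-a}+O(|k|^{3-a}+|k|^{1-b})$. Therefore
\[
\int_s^\infty(1+z)FG\,k^{1-a}\rd k=C's^{2-a}+o(1),\qquad s\to0\,.
\]
The left side also equals $\cB(F,G)+F(0)G(0)\frac{s^{2-a}}{a-2}+o(1)$. Comparing the two expansions gives $\cB(F,G)=0$.

\emph{Step 2: any zero of $\det M$ equals $R$.} As $k\to+\infty$, the asymptotics of Bessel functions give
\begin{equation}\label{asy}
\frac{\partial_t^l\phi(k,r)}{1+(k/\kappa)^{2n}}=C_l\,k^{\frac{b-1}2+l-n}\Big[\cos\Big(kr+\frac{\pi(b-1)}4+\frac{\pi(l-n)}2\Big)+O(k^{-1})\Big]\,,
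\end{equation}
with $C_l\ne0$. In case (II) we used here that $2h\ge\frac43$ and that $a-2b$ is even. Suppose $\det M(r)=0$. Take a nonzero null vector $(p_0,\dots,p_{n-1})$, and $p_n=0$. By \eqref{asy}, $F$ is a nonzero element of $\cH_r$. Step 1 and Proposition \ref{prop_eig} give $r=R$ and \eqref{closed}. The map $(p_l)\mapsto F$ is injective by \eqref{asy}, so the null space is one-dimensional.

\emph{Step 3: $\det M(R)=0$.} Otherwise we can choose $\cP$ as above with $r=R$ and $p_n=1$. The leading term in \eqref{asy} for $l=n$ is a multiple of that of $\Omega_\delta(Rk)$. Hence $F=C\,\Omega_\delta(R\,\cdot)+F_Z(R\,\cdot)$, with $C\ne0$ and $Z\in X$. Let $V\in C_c^\infty(0,1)$. If the first function in \eqref{BT} concentrates at $v=1$, we get in the limit
\[
\cB(\Omega_\delta(R\,\cdot),F_V(R\,\cdot))=-C_R\lambda\,TV(1)\,.
\]
So Step 1 gives $\langle Z,V-\lambda TV\rangle=C\lambda\,TV(1)$. Since $2h>1$, the function $K(1,\cdot)$ is bounded on $(0,1)$, and this identity extends to all $V\in X$. Taking $V=U$ gives $U(1)=0$, contrary to Lemma \ref{lem_shape}.
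\end{proof}

\subsection{Case (I) in the space variable}

In case (I), $\phi(k,t)$ is a constant multiple of $\Omega_{-\alpha}(kt)$, and $U$ itself is a finite sum.

\begin{proposition}
In case (I), let $(\beta_1,\dots,\beta_n)$ be a nonzero left null vector of $M(R)$. Then $U$ is a multiple of $\tilde U(v)=\sum_j\beta_j\Omega_\delta(k_jR\sqrt v)$.
\end{proposition}

\begin{proof}
Let $\cL$ multiply $v^l$ by $(\delta)_l/(-\alpha)_l=(l-\alpha)_h/(-\alpha)_h$. This is a differential operator, and it is injective on entire functions. By \eqref{Tpoly},
\[
\cL TZ(v)=h\int_v^1(w-v)^{h-1}Z(w)\rd w
\]
on $(0,1)$ for $Z=(1-v)^m$. The polynomial \eqref{Tpoly} is bounded by $C(1+|v|)^{h+m}$ on $\mathbb{C}$. So for every entire $Z$, the restriction of $TZ$ to $(0,1)$ extends to an entire function, and the same formula holds.

The function $Y=\cL\tilde U=\sum_j\beta_j\Omega_{-\alpha}(k_jR\sqrt v)$ vanishes to order $h$ at $v=1$, by the choice of $\beta_j$. Since $k_j^{2h}=-\kappa^{2h}$,
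\[
(-\partial_v)^hY=-\frac{(\kappa R/2)^{2h}}{(-\alpha)_h}\tilde U=\lambda\,h!\,\tilde U\,.
\]
Taylor's formula now gives $\cL\tilde U=\lambda\cL T\tilde U$, and so $\tilde U=\lambda T\tilde U$. Finally $\tilde U\ne0$, because the $k_j^2$ are distinct.
\end{proof}

\subsection{Examples}

For $a-b=2$ we have $n=1$. Then $\kappa R$ is the positive zero of the modified Bessel function $I_{-a/2}$, and $U(v)$ is a multiple of $v^{b/4}I_{-b/2}(\kappa R\sqrt v)$. For $(d,a,b)=(1,3,1)$ this gives the density $C\cosh(\sqrt2x)$ and the equation $\sqrt2R=\coth(\sqrt2R)$ of \cite{Shu}.

For $n=2$ the equation for $R$ is
\[
\operatorname{Im}\Big[\overline{\phi(\kappa e^{i\pi/4},R)}\,\partial_t\phi(\kappa e^{i\pi/4},R)\Big]=0\,.
\]
This covers the segment $a-b=4$ and the point $(a,b)=(\frac83,\frac43)$. For $(d,a,b)=(3,3,-1)$, $\phi$ is a multiple of $\cos kt+kt\sin kt$. With $s=2^{1/4}R$ the equation becomes $\cos2s+\cosh2s+s\sin2s-s\sinh2s=0$, again in agreement with \cite{Shu}.

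\section{Absence of closed forms in the other cases}\label{sec_no}

A function is called \emph{holonomic} if it solves a nontrivial homogeneous linear differential equation with polynomial coefficients. This class contains the powers and the algebraic, exponential, Bessel and hypergeometric functions. It is closed under sums, products, antiderivatives and algebraic substitutions. A power series is holonomic if and only if its coefficients satisfy a nontrivial linear recurrence with polynomial coefficients \cite{Sta}.

\begin{lemma}\label{lem_hol}
The radial profile of $\rho_*$ is holonomic on $(0,R)$ if and only if $\hat\rho_*$ is holonomic.
\end{lemma}

\begin{proof}
Let $f(v)=\rho_*(R\sqrt v)v^{d/2-1}\chi_{(0,1)}(v)\in L^1(\mathbb{R})$. Let $L$ be a differential operator with polynomial coefficients. If $Lf=0$ on $(0,1)$, then the distribution $Lf$ is supported in $\{0,1\}$, and $v^N(1-v)^NLf=0$ for some $N$. So the profile is holonomic if and only if some $L\ne0$ annihilates $f$ as a distribution on $\mathbb{R}$. A compactly supported distribution vanishes if and only if all its moments do. Hence this is equivalent to a nontrivial linear recurrence, with polynomial coefficients, for $m_l=\int v^lf\rd v$. The coefficient of $k^{2l}$ in $\hat\rho_*$ is a constant times $m_l(-R^2/4)^l/(l!\,(d/2)_l)$, and the lemma follows.
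\end{proof}

\begin{theorem}\label{thm_no}
Assume \eqref{range}. The radial profile of $\rho_*$ is holonomic if and only if (I) or (II) holds.
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{closed} and Lemma \ref{lem_hol}. For the converse, let $F=\hat\rho_*$, and suppose that $LF=0$ for a nonzero operator $L$ with polynomial coefficients. We will produce infinitely many independent solutions, unless (I) or (II) holds.

\emph{Step 1: a splitting of $F$.} Let $\sigma(k)=k^{5-a}(1+(k/\kappa)^{2h})$. Since $\cB(F,k^4G)=0$ for $G\in\cT_R$, the function $\sigma(|k|)F(k)$ is the one-dimensional Fourier transform of an even distribution $f$ which vanishes on $(-R,R)$. This $f$ is the convolution of a marginal of $\rho_*$ with homogeneous distributions of degrees $a-6$ and $b-6$. So it is an integrable function outside a compact set. Let $f_+$ be its part supported in $[R,\infty)$, and $H(k)=\int f_+(x)e^{ikx}\rd x$. Then $H$ is holomorphic in the upper half-plane and continuous on its closure, and
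\[
|H(k)|\le C(1+|k|)^Ne^{-R\operatorname{Im}k},\qquad H(k)+H(-k)=\sigma(k)F(k)\quad(k>0)\,.
\]

Let $\Sigma$ be the part $|k|>2\kappa$ of the Riemann surface of the logarithm. For $m\in\mathbb{Z}$ let $\sigma_m(k)=\sigma(e^{-i\pi m}k)$, which has no zeros on $\Sigma$. On the sector $\Sigma_m=\{m\pi\le\arg k\le(m+1)\pi\}$ of $\Sigma$, put $H_m(k)=H(e^{-i\pi m}k)$. Since $F$ is even,
\begin{equation}\label{split}
H_{m-1}+H_m=\sigma_mF
\end{equation}
on the ray $\arg k=m\pi$. By Morera's theorem, these relations continue each $H_m$, sector by sector, to a holomorphic function on $\Sigma$. Then \eqref{split} holds everywhere. Note that $H_0\not\equiv0$.

\emph{Step 2: separation of solutions.} Let $\varphi,\psi$ be holomorphic and polynomially bounded on $\Sigma$. We claim that
\begin{equation}\label{sep}
L(\varphi H_{m-1}+\psi H_m)=0\quad\Longrightarrow\quad L(\varphi H_{m-1})=L(\psi H_m)=0\,.
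\end{equation}
Consider $Y=L(\varphi H_{m-1})=-L(\psi H_m)$ on the half-plane
\[
\operatorname{Re}(e^{-i\pi m}k)\ge2\kappa+2,\qquad|\arg k-m\pi|<\pi/2\,.
\]
If $k$ lies in this half-plane and in $\Sigma_m$, then $H_m=O(|k|^Ne^{-R|\operatorname{Im}k|})$ on the unit disc around $k$, for some $N$. For the part of the disc in $\Sigma_{m-1}$ this follows from \eqref{split}, since $F$ is bounded in horizontal strips. Cauchy's estimates give a bound of the same form for $Y(k)$. If $k\in\Sigma_{m-1}$, we use $H_{m-1}$ instead. So $Y$ is polynomially bounded in the half-plane, and decays exponentially along the boundary line. A nonzero bounded holomorphic function in a half-plane has a convergent logarithmic integral on the boundary. Dividing $Y$ by a power of $k$, we conclude that $Y=0$.

\emph{Step 3: iteration.} Since $F=(H_{-1}+H_0)/\sigma_0$, \eqref{sep} gives $L(H_0/\sigma_0)=0$. Eliminating $F$ from \eqref{split} gives
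\[
H_0=\frac{\sigma_0}{\sigma_{-1}}H_{-2}+\Big(\frac{\sigma_0}{\sigma_{-1}}-1\Big)H_{-1},\qquad
H_{-1}=\Big(\frac{\sigma_0}{\sigma_1}-1\Big)H_0+\frac{\sigma_0}{\sigma_1}H_1\,.
\]
Applying \eqref{sep} twice, we see that $L(\varphi H_0)=0$ implies $L(\Theta\varphi H_0)=0$, where
\[
\Theta=\Big(\frac{\sigma_0}{\sigma_{-1}}-1\Big)\Big(\frac{\sigma_0}{\sigma_1}-1\Big)\,.
\]
So $L$ annihilates $\Theta^jH_0/\sigma_0$ for every $j\ge0$. These functions must be linearly dependent, and hence $\Theta$ is constant.

\emph{Step 4: the exponents.} Put $\xi=-e^{i\pi a}$, $\eta=-e^{i\pi b}$ and $z=(k/\kappa)^{2h}$. For $k>2\kappa$ we have $\sigma_1=\overline{\sigma_{-1}}=k^{5-a}(\xi+\eta z)$. Thus
\[
|(1-\xi)+(1-\eta)z|^2=\Theta\,|\xi+\eta z|^2\,.
\]
Both sides are polynomials in the real variable $z$, so this holds for all real $z$. At $z=-1$ it gives $(1-\Theta)|\xi-\eta|^2=0$. If $\xi=\eta$, we are in case (I). Otherwise $\Theta=1$, and the constant and leading coefficients give $|1-\xi|=|1-\eta|=1$. Then $\{\xi,\eta\}=\{e^{i\pi/3},e^{-i\pi/3}\}$. Since $2<a<4$, this is case (II).
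\end{proof}

\end{document}
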